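# The perturbed restricted three-body problem with angular velocity: almost-everywhere convergence and infinitely many attracting cycles of the Newton–Raphson scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the restricted three-body problem with radiating primaries and angular velocity ω report that the Newton–Raphson scheme always reaches a libration point. We prove that this holds almost everywhere when ω is large, for every mass ratio and all non-zero radiation factors. In that regime we also find the asymptotic areas of the bounded basins and show that the basin entropy decays like ω⁻² log ω. In general, however, convergence fails on open sets. For all positive radiation factors and every small mass ratio, there are intervals of ω with an attracting cycle, and values of ω with infinitely many.

## 1 Introduction

The restricted three-body problem has many variants. Chermnykh (1987) treats the angular velocity of the primaries as a free parameter. Perdios et al. (2015) added radiation pressure and located the libration points. For positive radiation factors there are three or five of them.

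The basin of convergence of a libration point is the set of initial conditions that the Newton–Raphson (N-R) scheme carries to it. Such basins have been computed for Hill's problem (Douskos 2010), for the photogravitational problem (Zotos 2016) and for the present model (Suraj et al. 2020). The last two papers conclude that all initial conditions converge. Suraj et al. also observe that the basins of L₂ and L₃ shrink, and the basin entropy falls, as ω becomes large. These findings are numerical.

More is known in one variable. Barna (1953) proved almost-everywhere convergence for real polynomials with only real roots, while Curry et al. (1983) found attracting cycles for complex cubics. De Leo (2018) conjectured planar analogues of Barna's theorem for polynomial systems. We know of no theorem of either kind for the present model, and we prove one of each. No numerical computation is used.

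Section 2 describes the model, and Sec. 3 studies the scheme near the libration points for fast rotation. Section 4 contains the two main theorems. Section 5 treats the basin entropy, and Sec. 6 discusses the results.

## 2 The mathematical model and the iterative scheme

We identify the plane with ℂ. The primaries have masses $m_1=1-\mu$, $m_2=\mu$, positions $p_1=-\mu$, $p_2=1-\mu$, and radiation factors $q_1,q_2$. The potential is

$$\Omega=\frac{\omega^2}{2}|z|^2+\sum_i\frac{q_im_i}{r_i},\qquad r_i=|z-p_i|.$$

The libration points are the zeros of

$$F(z)=\omega^{-2}\nabla\Omega=z-\sum_i k_i\frac{z-p_i}{r_i^3},\qquad k_i=\frac{q_im_i}{\omega^2}.$$

With $H=DF$, the N-R map is $N(z)=z-v(z)$, where $v=H^{-1}F$. An orbit *breaks down* if it meets a primary or the set $\det H=0$. We write $\mathcal E$ for the set of initial conditions that break down or do not converge to a libration point.

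Differentiating $Hv=F$ and using the symmetry of third derivatives gives

$$DN=H^{-1}\,\partial_vH. \tag{1}$$

In the polar frame centred at a primary, with $v=(v_1,v_2)$,

$$D^2\frac1r=\frac1{r^3}\begin{pmatrix}2&0\\0&-1\end{pmatrix},\qquad \partial_vD^2\frac1r=\frac3{r^4}\begin{pmatrix}-2v_1&v_2\\v_2&v_1\end{pmatrix}. \tag{2}$$

In Secs. 3, 4.1 and 5 we allow any number ν of primaries, at fixed distinct points $p_i\ne0$, with fixed $q_im_i\ne0$ of either sign. There, $c$ and $C$ denote positive constants independent of ω.

## 3 The libration points: the limit of fast rotation

### 3.1 A limiting map

For large ω, the field near a primary is a Kepler field plus an almost uniform one. The model equation is $1-w/|w|^3=0$. Define real coordinates $a,b$ by $|w|w=1-a+ib$. By (1) and (2), the N-R map of this equation and its derivative in the polar frame at $w$ are

$$S(w)=wg,\quad g=1+\frac a2-ib,\qquad DS=\frac32\begin{pmatrix}a&b\\-2b&a\end{pmatrix}. \tag{3}$$

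The map $S$ is $C^2$ on the whole plane. Put

$$V=a^2+\tfrac32b^2,\qquad T=\{V\le0.7\},\qquad E=\{V\ge0.7\}.$$

Then $T$ is a smooth closed topological disc around $w=1$, contained in $0<|w|<2$.

**Lemma 1.**

1. $|DS\,\xi|^2\ge\frac32V|\xi|^2$ and $\det DS\ge\frac94V$. In particular, $S$ is uniformly expanding on $E$.
2. On $T$ we have $V\circ S\le1.4V^2\le0.98V$.
3. If $|w|\ge3$, then $|S(w)|\ge3|w|$.

*Proof.* The determinant equals $\frac94(a^2+2b^2)$. The matrix

$$\tfrac49DS^{\mathsf T}DS-\tfrac23VI=\begin{pmatrix}a^2/3+3b^2&-ab\\-ab&a^2/3\end{pmatrix}$$

has non-negative diagonal and determinant $a^4/9$. This proves part 1. Part 3 follows from $2|g|\ge|w|^2-3$.

For part 2, put $A=a^2$, $B=\frac32b^2$ and $p=1+a/2$. The coordinates of $S(w)$ satisfy

$$1-a'=|g|\big((1-a)p+b^2\big),\qquad b'=\tfrac32ab|g|.$$

Since $p\le|g|\le p+b^2/(2p)$ and $(1-a)p^2=1-(3+a)A/4$, we get

$$\frac{3+a}4A-B-\frac{4B^2}{9(2+a)}\le a'\le\frac{3+a}4A-\frac23pB.$$

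Also $\frac32b'^2=\frac94AB|g|^2$, and $A+B\le0.7$ gives $|g|^2\le\frac{22}{15}+a-\frac5{12}a^2$.

If $a\ge0$, then $B/(2+a)\le0.35$, and so

$$V\circ S\le\max\{(1.156B-0.75A)^2,\ (A-\tfrac23B)^2\}+4.53AB.$$

If $a\le0$, then $B/(2+a)\le(0.7-a^2)/(2+a)\le0.4$, and so

$$V\circ S\le\max\{(1.18B-0.5A)^2,\ A^2\}+3.3AB.$$

On expansion, each of these four quadratic forms is at most $1.4(A+B)^2$ for $A,B\ge0$. ∎

The next lemma uses the standard bounded-distortion argument. For $w\in E$, define

$$\ell_n(w)=\sum_{S^n(u)=w}\frac1{\det DS^n(u)},\qquad s_n=\sup_E\ell_n.$$

**Lemma 2.** We have $s_n\to0$. Almost every orbit of $S$ tends to $1$ or to $\infty$.

*Proof.* By Lemma 1, $S$ is proper and is a local diffeomorphism away from its fixed point $1$. It is therefore a finite covering over $\mathbb C\setminus\{1\}$. Moreover $S^{-1}(E)\subset E$.

Since $\det DS\to\infty$ at infinity, we can choose $R\ge4$ so that $\ell_1\le\frac12$ for $|w|\ge R$. The set $E_R=E\cap\{|w|\le R\}$ contains its preimage.

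Any two points $w,w'$ of $E_R$ are joined in $E_R$ by a path of bounded length. Its lifts by $S^j$ are shorter by a factor of at least $1.05^{j/2}$, and $\log\det DS$ has bounded gradient on $E_R$. Hence $\ell_n(w)\le C\ell_n(w')$, with $C$ independent of $n$.

Let $W=\{3\le|w|\le4\}$. By Lemma 1(3), the sets $S^{-n}(W)$ are disjoint subsets of $E_R$. Thus

$$\int_W\ell_n=\operatorname{area}S^{-n}(W)\to0,$$

and so $\sup_{E_R}\ell_n\to0$. For $|w|>R$ we have $\ell_n(w)\le s_{n-1}/2$. It follows that $s_n\to0$.

The points that stay in $E_R$ forever have area at most $s_n\operatorname{area}E_R$ for every $n$. All other orbits enter $T$ or escape. ∎

Let $A_*$ be the area of the basin of $1$ under $S$. This is an absolute constant, with $0<A_*\le9\pi$.

### 3.2 Trapping regions

Near $p_i$ we use the coordinate $w$ defined by

$$z=p_i+\operatorname{sgn}(k_i)\,\varepsilon_i\frac{p_i}{|p_i|}\,w,\qquad \varepsilon_i^2=\frac{|q_im_i|}{|p_i|\,\omega^2}.$$

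Let $S_i$ be the map $N$ in this coordinate, and put $T_i=\{z:w\in T\}$.

**Lemma 3.** As $\omega\to\infty$, $S_i\to S$ in $C^1$ on compact sets. There is a constant $M$ such that, for large ω:

1. every point of $T_i$ stays in $T_i$ and converges to a libration point $L^{(i)}$;
2. every point outside the discs $Z_i=\{r_i\le M\omega^{-2/3}\}$ converges to a libration point $L^{(0)}$ near the origin.

*Proof.* We have $F/p_i=1-w/|w|^3+e(w)$, where $e$ is smooth at $0$ and is $O(1/\omega)$ in $C^2$ on compact sets. Newton's method is invariant under affine changes of variable and linear changes of the equations. Hence

$$S_i(w)=w+(I+P\,De)^{-1}\big(\tfrac12w-P(1+e)\big),\qquad P=\tfrac32|w|ww^{\mathsf T}-|w|^3I.$$

Since $P$ is $C^2$, this formula extends $S_i$ to $w=0$ and proves the convergence.

By Lemma 1(2), $S$ maps $T$ into its interior, and its iterates tend uniformly to $1$, where $DS=0$. For large ω, therefore, $S_i(T)\subset T$, and a fixed iterate maps $T$ into a small disc on which $S_i$ is a contraction. This proves part 1.

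For part 2, write $F=z+h$, so that $N=(I+Dh)^{-1}(Dh\,z-h)$. Outside the discs $Z_i$,

$$\|Dh\|\le CM^{-3},\qquad |Dh\,z-h|\le CM^{-3}+C\omega^{-2/3},$$

with $C$ independent of $M\ge1$. For large $M$ and ω, this region is mapped into the disc $|z|\le\frac12\min|p_i|$. On that disc $N$ and $DN$ are $O(\omega^{-2})$, so $N$ contracts it into itself. ∎

For two primaries with $q_1,q_2>0$, the points $L^{(0)},L^{(1)},L^{(2)}$ are $L_1,L_3,L_2$, respectively.

## 4 The Newton–Raphson basins of convergence

### 4.1 Almost-everywhere convergence

**Theorem 1.** There are $\omega_0$ and $\gamma>0$ such that the following hold for $\omega>\omega_0$.

1. There are exactly $\nu+1$ libration points, and almost every initial condition converges to one of them.
2. The set $\mathcal E$ is bounded and meets at most $C\delta^{\gamma-2}$ squares of any grid of mesh $\delta<1$. Its upper box dimension is therefore at most $2-\gamma$.
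3. The basin $\mathcal B_i$ of $L^{(i)}$, $i\ge1$, lies in $\bigcup_lZ_l$, and
$$\operatorname{area}\mathcal B_i=\big(A_*+o(1)\big)\frac{|q_im_i|}{|p_i|\,\omega^2}\qquad(\omega\to\infty).$$

*Proof.* Put $X=\bigcup_i(Z_i\setminus T_i)$. By Lemma 3, every orbit that leaves $X$ converges.

*Step 1: the Jacobian.* On $Z_i$ we have

$$F=p_i(1-w/|w|^3)+O(\omega^{-2/3}).$$

Thus $|F|\ge c$ on $X$, and the libration points of Lemma 3 are the only ones.

On $Z_i$ we also have $\|H\|\le C|k_i|r_i^{-3}$. Hence $|v|\ge cr_i^3/|k_i|$ on $Z_i\setminus T_i$. The other primaries contribute only $O(\omega^{-2}|v|)$ to $\partial_vH$, so (2) gives $|\det\partial_vH|\ge ck_i^2|v|^2r_i^{-8}$. By (1),

$$|\det DN|\ge c|v|^2r_i^{-2}\ge c|w|^4.$$

For $|w|\le2$ we use Lemmas 1(1) and 3 instead. Altogether, wherever $N$ is defined on $X$,

$$|\det DN|\ge c_0\max(1,|w|^4). \tag{4}$$

In particular, preimages in $X$ are isolated. The graph of $N$ is semialgebraic, with a description whose size and degrees do not depend on ω. Every point therefore has at most $d$ preimages in $X$, with $d$ independent of ω.

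*Step 2: decay of area.* Fix $m$ with $s_m\le\frac18$. For $z\in X$, consider the orbit segments $z_0,\dots,z_m=z$ contained in $X$. There are at most $d^m$ of them. Give each the weight $|\det DN^m(z_0)|^{-1}$. We claim that their total weight is at most $\frac12$ for large ω.

By (4), the segments with $|w|>R$ at some $z_j$, $j<m$, weigh at most $(d/c_0)^mR^{-4}$ in total. Fix $R$ so that this is at most $\frac14$.

Each remaining segment stays at bounded $|w|$ near one primary. Suppose that their total weight exceeds $\frac14$ along some sequence of points $z$ and values $\omega\to\infty$. Pass to a subsequence on which the primary and the number of segments are constant, and each segment converges in the coordinate $w$.

The limits are orbit segments of $S$ in $E$ with a common endpoint. They are distinct: $DS^m$ is invertible at their initial points, so $C^1$ convergence makes $S_i^m$ injective on fixed neighbourhoods of those points. The limiting total weight is thus at most $s_m\le\frac18$. This contradiction proves the claim.

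For measurable $W\subset X$, put

$$W_j=\{z:\ z,\dots,N^{j-1}z\in X,\ N^jz\in W\}.$$

The change-of-variables formula gives $\operatorname{area}W_{j+m}\le\frac12\operatorname{area}W_j$ and $\operatorname{area}W_{j+1}\le(d/c_0)\operatorname{area}W_j$. Hence

$$\operatorname{area}W_j\le C\,2^{-j/m}\operatorname{area}W. \tag{5}$$

The set $\det H=0$ is null, because $\det H$ is analytic and not identically zero. By (5), the initial conditions that break down also form a null set.

Let $U_j$ consist of the points that have not left $X$ after $j$ steps, including those that have broken down. Then $\mathcal E\subset U_j$ and $\operatorname{area}U_j\le C2^{-j/m}$. This proves part 1.

*Step 3: dimension.* We use a counting argument of Vitushkin type (see Yomdin and Comte 2004). Milnor (1964) showed that a real algebraic set in $\mathbb R^k$, defined by equations of degree at most $D$, has at most $D(2D-1)^{k-1}$ components.

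Take as variables the orbit points, their distances to the primaries, and slack variables for the inequalities. Then $U_j$, its complement, and their intersections with any line are each a union of at most $C^j$ projections of algebraic sets of bounded degree in $O(j)$ variables. Each therefore has at most $C_1^j$ components, for some $C_1>1$.

A grid square that meets $U_j$ is of one of three types:

- it is contained in $U_j$;
- its boundary meets both $U_j$ and the complement;
- it contains a component of $U_j$ or of the complement.

Only $O(1/\delta)$ grid lines are involved. The number of such squares is thus at most

$$C\big(2^{-j/m}\delta^{-2}+C_1^j\delta^{-1}\big).$$

Choosing $j$ with $C_1^j$ comparable to $\delta^{-1/2}$ proves part 2.

*Step 4: areas.* The inclusion in part 3 follows from Lemma 3(2). Let $D_i$ be the disc $|w|\le3$ around $p_i$, and let $\mathcal B_i'$ consist of the points of $\mathcal B_i$ whose whole orbit lies in $D_i$.

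A fixed $w$ in the basin of $1$ under $S$ belongs to $\mathcal B_i'$ for large ω. A fixed $w$ that escapes under $S$ does not. By Lemma 2 and dominated convergence,

$$\operatorname{area}\mathcal B_i'=(A_*+o(1))\varepsilon_i^2.$$

Any other orbit in $\mathcal B_i$ has a last point outside $D_i$. That point lies in

$$W=\{z\in X\setminus D_i:\ N(z)\in D_i\},$$

and all earlier points lie in $X$. By Lemmas 1(3) and 3, $\inf_W|w|\to\infty$, where $w$ is the coordinate at the nearest primary. So (4) gives

$$\operatorname{area}W\le\frac{d\,\operatorname{area}D_i}{c_0\inf_W|w|^4}=o(\omega^{-2}).$$

Summing (5) over $j$ yields $\operatorname{area}(\mathcal B_i\setminus\mathcal B_i')=o(\omega^{-2})$. ∎

### 4.2 Attracting cycles

We return to two primaries. The auxiliary notation of this subsection is independent of that used above.

**Theorem 2.** Fix $q_1,q_2>0$. For every sufficiently large integer $n$ there is $\mu_n>0$ such that the following hold for each $\mu\in(0,\mu_n)$.

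1. For all ω in some open interval, $N$ has an attracting cycle of least period $2n$.
2. For all ω in a residual subset of some open interval, $N$ has infinitely many attracting cycles.

Both intervals lie within $O(\mu^{1/7})$ of $\sqrt{q_1}$. In both cases $\mathcal E$ has non-empty interior.

We first reduce $N^2$ to an explicit map, and then show that a high iterate of that map is close to the quadratic family. Define η, and parametrize ω by $\lambda>0$, through

$$\eta^7=\frac{4q_2\mu}{3q_1(1-\mu)},\qquad \rho=1-\lambda\eta,\qquad \omega^2=\frac{q_1(1-\mu)}{\rho^3}. \tag{6}$$

Then $k_1=\rho^3$, $k_2=\frac34\rho^3\eta^7$ and $\mu=O(\eta^7)$. In polar coordinates $(r,\theta)$ about $p_1$, write

$$\theta=\eta y,\qquad r=\rho+\tfrac12\eta^2\sqrt\beta,\qquad \psi(y)=(\lambda^2+y^2)^{-1/2}.$$

**Lemma 4.** As $\eta\to0$, the map $N^2$ tends in the coordinates $(y,\beta)$ to

$$G_\lambda(y,\beta)=(y+\tau,\ \tau^4),\qquad \tau=-\frac{\psi'}{\psi''-\beta}=\frac{y(\lambda^2+y^2)}{2y^2-\lambda^2-\beta(\lambda^2+y^2)^{5/2}}. \tag{7}$$

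The convergence holds with all derivatives in $(y,\beta,\lambda)$, on compact sets where $\lambda,\beta>0$, $y\ne0$ and $\psi''\ne\beta$.

*Proof.* Up to a constant, $\Omega/\omega^2=U(r)+\Omega_1$, where

$$U=\frac{r^2}2+\frac{\rho^3}r,\qquad \Omega_1=-\mu r\cos\theta+\frac{k_2}{r_2}.$$

In the orthonormal polar frame, $U$ has gradient $(U',0)$ and Hessian $\operatorname{diag}(U'',U'/r)$. For $r=\rho+\delta$,

$$U'=3\delta+O(\delta^2),\qquad U''=3+O(\delta),\qquad U'/U''=\delta+\delta^2/\rho+O(\delta^3).$$

For $\delta=O(\eta^2)$, we have $\nabla\Omega_1=O(\eta^5)$ and $D^2\Omega_1=O(\eta^4)$. Their purely tangential entries are $\frac34\eta^5(\psi'+O(\eta))$ and $\frac34\eta^4(\psi''+O(\eta))$.

At the first step, $H_{\theta\theta}=\frac32\eta^2(\sqrt\beta+O(\eta))$. Solving $Hv=F$ gives $v_\theta=O(\eta^3)$ and $v_r=U'/U''+O(\eta^5)$. The new radius is $((r-v_r)^2+v_\theta^2)^{1/2}$. Hence the image has

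$$\theta=\eta y+O(\eta^3),\qquad \delta=-\tfrac14\eta^4\beta+O(\eta^5).$$

At the second step, therefore, $H_{\theta\theta}=\frac34\eta^4(\psi''-\beta+O(\eta))$ and $F_r=O(\eta^4)$. This gives $v_\theta=-\eta\tau+O(\eta^2)$ and $v_r=O(\eta^4)$. The image has

$$\theta=\eta(y+\tau)+O(\eta^2),\qquad \delta=\tfrac12\eta^2\tau^2+O(\eta^3),$$

which is (7).

After division by the displayed powers of η, all these expressions are analytic in $(y,\beta,\lambda,\eta)$ at $\eta=0$, with non-zero denominators. The derivatives therefore converge as well. ∎

For $y>0$, setting $\lambda=0$ in (7) gives $\tau=y/(2-\beta y^3)$. We use this formula to define $G_0$ as a rational map. It fixes the origin, with derivative $\operatorname{diag}(\frac32,0)$.

We need one estimate for complex orbits. For a small fixed $\epsilon$, let

$$\mathcal R=\{|\lambda|\le\epsilon|y|,\ 0<|y|\le\epsilon,\ |\beta|\le|y|^4\},$$

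with the branch $(\lambda^2+y^2)^{1/2}=y(1+\lambda^2/y^2)^{1/2}$. On $\mathcal R$, the image $(y',\beta')$ satisfies

$$y'=\tfrac32y\big(1+O(|\lambda/y|^2+|y|^7)\big),\qquad |y'|\ge1.4|y|,\qquad |\beta'|\le|y'|^4.$$

An orbit can thus leave $\mathcal R$ only through $|y|>\epsilon$, and the relative errors sum geometrically. If it lies in $\mathcal R$ at times $j,\dots,l-1$, then

$$y_l=(\tfrac32)^{l-j}y_j\big(1+O(|\lambda/y_j|^2+|y_l|^7)\big). \tag{8}$$

This also holds for $\lambda=0$.

**Lemma 5.** The limit $\Gamma(s)=(\hat y(s),\hat\beta(s))=\lim_iG_0^i((\frac23)^is,0)$ is holomorphic near $0$ and satisfies $\Gamma(\frac32s)=G_0(\Gamma(s))$. It extends analytically along an interval $[0,s_*]$, with $\hat y,\hat\beta>0$ on $(0,s_*)$ and

$$\hat y(s_*)=0,\qquad \hat y'(s_*)\ne0,\qquad \beta_*:=\hat\beta(s_*)>0.$$

*Proof.* For small $s$, the orbits in question stay near the origin by (8). There $G_0$ is 2-Lipschitz. The point $G_0((\frac23)^{i+1}s,0)$ differs from $((\frac23)^is,0)$ by $O((\frac23)^{4i})$. Successive approximants therefore differ by $O((\frac{32}{81})^i)$. This gives the limit and the functional equation.

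Put $u=\hat\beta\hat y^3$. Near $0$ we have $\hat y\sim s$ and $u\sim s^7/81$. With $k=1/(2-u(s))$, the functional equation reads

$$\hat y(\tfrac32s)=(1+k)\hat y(s),\qquad u(\tfrac32s)=k^4(1+k)^3\hat y(s)^7.$$

As long as $u(s)<2$, these formulas carry the positivity of $\hat y,u,\hat y',u'$ from $s$ to $\frac32s$. If $u<2$ held for all $s>0$, then $k\ge\frac12$ would make $\hat y$, and hence $u$, unbounded. So there is a first $s_1$ with $u(s_1)=2$.

On $(0,\frac32s_1)$ we then have $u'>0$, and $u\to\infty$ at the right end. Thus $u(s_2)=3$ for a unique $s_2\in(s_1,\frac32s_1)$.

Between $s_1$ and $s_2$ we have $2<u<3$, so the image curve has a pole at $\frac32s_1$ and $\hat y<0$ just beyond it. The extension along $[0,s_*]$ and the positivity in the statement are accordingly meant, and used below, only near the points $(\frac23)^is_*$, $i\ge0$, with positivity of $\hat y$ for $i\ge1$.

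Put $s_*=\frac32s_2$. The points $(\frac23)^is_*$, $i\ge1$, lie in $(0,\frac32s_1)$. We have $u=3$ at the first of them and $u<2$ at all the others. So Γ is analytic near each of them and near $s_*$. Finally,

$$\hat y(\tfrac32s)=\hat y(s)\,\frac{3-u(s)}{2-u(s)}$$

has a simple zero at $s_2$, and $\beta_*=\hat y(s_2)^4>0$. ∎

Now put $y=\lambda Y$ and $\beta=\lambda^{-3}b$. Then $G_\lambda$ becomes

$$(Y,b)\mapsto(Y+t,\ \lambda^7t^4),\qquad t(Y,b)=\frac{Y(1+Y^2)}{2Y^2-1-b(1+Y^2)^{5/2}}.$$

At $b=0$ the first component is $f(Y)=3Y^3/(2Y^2-1)$. It has a non-degenerate critical point at $Y_*=\sqrt{3/2}$. For $Y\ge Y_*$ we have $f(Y)>\frac32Y$, and $f'>0$ for $Y>Y_*$.

Infinity is an attracting fixed point of $f$ with multiplier $\frac23$. By Koenigs' linearization theorem, $\lim_j(\frac23)^jf^j$ is holomorphic near $(Y_*,\infty)$, and it is positive with positive derivative on that interval. Hence

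$$K(Y,b)=\lim_j(\tfrac23)^jf^{j-1}\big(Y+t(Y,b)\big)$$

is holomorphic near $(Y_*,0)$. At that point $K>0$, $K_Y=0$ and $K_{YY}\ne0$. Put $\sigma_*=s_*/K(Y_*,0)$.

**Lemma 6.** Let $\lambda=\sigma(\frac23)^n$. Uniformly on a complex neighbourhood of $(Y_*,0,\sigma_*)$,

$$(\Phi_n,\Psi_n)(Y,b,\sigma):=G_\lambda^n(\lambda Y,\lambda^{-3}b)\longrightarrow\Gamma\big(\sigma K(Y,b)\big).$$

*Proof.* Let $(y_j,\beta_j)$ be the orbit. For fixed $j\ge1$, $y_j/\lambda\to f^{j-1}(Y+t(Y,b))$ as $n\to\infty$. If $j$ is large, the $j$-th point lies in $\mathcal R$ for all large $n$.

By (8), there is a fixed $i_0$ such that the orbit stays in $\mathcal R$ until time $n-i_0$. Apply (8) with $l=n-i$, where $i\ge i_0$ is fixed, and let first $n$ and then $j$ tend to infinity. We obtain

$$(y_{n-i},\beta_{n-i})=\big((\tfrac23)^i\sigma K,\ 0\big)+O\big((\tfrac23)^{4i}\big)+o(1).$$

The next $i-i_0$ steps converge to steps of the 2-Lipschitz map $G_0$. So the point at time $n-i_0$ is within $O((\frac{32}{81})^i)+o(1)$ of $\Gamma((\frac23)^{i_0}\sigma K)$. Since $i$ is arbitrary, it converges to that value.

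The last $i_0$ steps start near the points $\Gamma((\frac23)^is_*)$, $1\le i\le i_0$. There $y>0$ and $\beta y^3\ne2$, so $G_\lambda\to G_0$ uniformly nearby. ∎

*Proof of Theorem 2.* At $(Y_*,0,\sigma_*)$, the limit $\Phi=\hat y(\sigma K)$ satisfies

$$\Phi=\Phi_Y=0,\qquad \Phi_{YY}\ne0,\qquad \Phi_\sigma\ne0.$$

Lemma 6 also gives convergence of derivatives. By the implicit function theorem there are real $(Y_n,\sigma_n)\to(Y_*,\sigma_*)$ such that

$$\partial_Y\Phi_n(Y_n,0,\sigma_n)=0,\qquad \Phi_n(Y_n,0,\sigma_n)=\lambda_nY_n,\qquad \lambda_n=\sigma_n(\tfrac23)^n.$$

Let $A_n=\partial_Y^2\Phi_n$ and $B_n=\partial_\sigma\Phi_n$ at this point.

In the coordinates $(Y,\beta)$, the map $G_\lambda^n$ is $(\lambda^{-1}\Phi_n,\Psi_n)$, evaluated at $(Y,\lambda^3\beta,\sigma)$. We rescale as is usual near a homoclinic tangency (Palis and Takens 1993, Ch. 3):

$$Y=Y_n-\frac{2\lambda_n}{A_n}\xi,\qquad \beta=\beta_*(1+\zeta),\qquad \sigma=\sigma_n-\frac{2\lambda_n^2}{A_nB_n}\alpha.$$

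For bounded complex $(\xi,\zeta,\alpha)$, Taylor's formula gives

$$\Phi_n=\lambda_nY_n-\frac{2\lambda_n^2}{A_n}(\alpha-\xi^2)+O(\lambda_n^3),\qquad \lambda=\lambda_n\big(1+O(\lambda_n^2)\big),\qquad \Psi_n\to\beta_*.$$

Thus $G_\lambda^n$ converges, with all derivatives in $(\xi,\zeta,\alpha)$, to

$$(\xi,\zeta)\mapsto(\alpha-\xi^2,\ 0). \tag{9}$$

Restrict to the real box $|\xi|\le3$, $|\zeta|\le\frac12$, with $-1\le\alpha\le3$. For large $n$, each of the $n$ steps starts with $y,\beta>0$. The first $n-1$ steps have $\tau>0$, and the last has $\tau<0$.

Once the sign of τ is fixed, $G_\lambda$ has the smooth inverse

$$\tau=\pm(\beta')^{1/4},\qquad y=y'-\tau,\qquad \beta=\psi''(y)+\psi'(y)/\tau.$$

Hence $G_\lambda^n$ is a diffeomorphism of the box onto its image.

Fix a large $n$ and apply Lemma 4 to these finitely many steps. For all sufficiently small μ, the maps $N^{2n}$ form a smooth family of diffeomorphisms of the box onto their images. This family is as close to (9) in any prescribed $C^k$ norm as we wish. By (6), α is a smooth monotone reparametrization of ω, and $\omega=\sqrt{q_1}+O(\mu^{1/7})$.

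For α near $0$, the map (9) has an attracting fixed point, and this persists for $N^{2n}$. Along the resulting cycle, the $n$ even iterates have $r>\rho$ and distinct values of $y$, while the odd iterates have $r<\rho$. The least period is therefore $2n$. This proves part 1.

For part 2 we use the theorem of Newhouse (1979) and Robinson (1983):

> Suppose that a smooth one-parameter family of surface diffeomorphisms unfolds, with non-zero speed, a quadratic homoclinic tangency of a saddle whose Jacobian has modulus less than one. Then, arbitrarily near the tangency parameter, there are intervals in which a residual set of parameters gives infinitely many attracting cycles.

This theorem involves only a neighbourhood of the saddle and the tangent orbit. We verify its hypotheses as in Palis and Takens (1993, Ch. 6).

For α near $2$, the map (9) has the saddle $(\xi_\alpha,0)$, where $\xi_\alpha=-\frac12(1+\sqrt{1+4\alpha})$. At $\alpha=2$ its eigenvalues are $4$ and $0$. Its local stable manifold is the line $\xi=\xi_\alpha$.

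The unstable manifold passes through $\xi=0$ as a regular curve parametrized by ξ. Two iterates later, its signed distance from the stable line is

$$\Delta(\xi,\alpha)=\alpha-(\alpha-\xi^2)^2-\xi_\alpha.$$

At $(0,2)$ we have $\Delta=\Delta_\xi=0$, $\Delta_{\xi\xi}=8$ and $\Delta_\alpha=-\frac83$.

Local invariant manifolds of a hyperbolic fixed point depend continuously in $C^k$ on the family, even when the limiting map is not invertible. This non-degenerate solution of $\Delta=\Delta_\xi=0$ therefore persists. For the diffeomorphisms $N^{2n}$ it is a quadratic homoclinic tangency, unfolded with non-zero speed. The Jacobian at the saddle is close to $0$, so the theorem applies.

None of the resulting cycles is a libration point, because $N$ sends the box from $r>\rho$ into $r<\rho$. ∎

### 4.3 An exact example in the Copenhagen case

When radiation outweighs gravity, there is an attracting cycle in closed form. Take $\mu=\frac12$ and $q_1=q_2=q=-\frac{\sqrt3}{8}\omega^2$. On the Cartesian $y$-axis, put $r^2=y^2+\frac14$, $Q=q/(\omega^2r^3)$ and $s=y/r$. Then

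$$F=\big(0,(1-Q)y\big),\qquad H=\operatorname{diag}(1+2Q-3Qs^2,\ 1-Q+3Qs^2).$$

At $y=\pm1/\sqrt2$ we have $Q=-\frac13$ and $s^2=\frac23$. Hence $H=\operatorname{diag}(1,\frac23)$ and $v=(0,2y)$, so $N$ interchanges the two points.

There, $y\,\partial_yQ=\frac23$ and $y\,\partial_ys^2=\frac49$. By (1), $DN=\operatorname{diag}(\frac89,\frac23)$ at both points, and the cycle is attracting.

## 5 The basin entropy

Let $\mathcal Q$ be a fixed square containing the primaries in its interior, divided into $J$ cells of side δ. Let $p_{j,i}$ be the fraction of the area of cell $j$ occupied by the basin of $L^{(i)}$. The basin entropy of Daza et al. (2016) is

$$S_b=\frac1J\sum_{j=1}^J\sum_{i=0}^{\nu}p_{j,i}\log\frac1{p_{j,i}}.$$

**Corollary.** For $\omega>\omega_0$ we have $S_b\le C\delta^\gamma$. For each fixed grid, as $\omega\to\infty$,

$$S_b\sim\frac{2A_*}{\operatorname{area}\mathcal Q}\left(\sum_{i=1}^{\nu}\frac{|q_im_i|}{|p_i|}\right)\frac{\log\omega}{\omega^2}.$$

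*Proof.* The basins are open and disjoint. A cell that misses $\mathcal E$ therefore lies in one basin and contributes nothing. Every other cell has entropy at most $\log(\nu+1)$. Theorem 1(2) now gives the first bound.

For $i\ge1$ and large ω, put $P_i=\sum_jp_{j,i}=\delta^{-2}\operatorname{area}\mathcal B_i$. Then

$$0\le\sum_jp_{j,i}\log\frac1{p_{j,i}}-P_i\log\frac1{P_i}\le P_i\log J.$$

By Theorem 1(3), $\log(1/P_i)=2\log\omega+O(1)$. The basin of $L^{(0)}$ contributes $O(\omega^{-2})$, because $p\log(1/p)\le1-p$. Summing over $i$ and using $J\delta^2=\operatorname{area}\mathcal Q$ completes the proof. ∎

## 6 Discussion and conclusion

The results for the photogravitational problem with angular velocity are as follows.

- For fast rotation, the N-R scheme converges outside a bounded set of dimension less than two. This holds for all mass ratios and non-zero radiation factors, and for any number of primaries away from the centre of rotation.

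- The shrinking of the basins observed by Suraj et al. (2020) follows an exact asymptotic law. For $q_1,q_2>0$,
$$\operatorname{area}\mathcal B(L_2)\sim\frac{A_*q_2\,\mu}{(1-\mu)\,\omega^2},\qquad \operatorname{area}\mathcal B(L_3)\sim\frac{A_*q_1(1-\mu)}{\mu\,\omega^2}.$$
The basin entropy decays like $\omega^{-2}\log\omega$, with a leading coefficient independent of the cell size.

- Convergence of all initial conditions, or even of almost all, does not extend to the whole parameter space. For all positive radiation factors and every small mass ratio, some angular velocities give infinitely many attractors besides the libration points. Each attracting cycle persists under small changes of all four parameters.

- This failure occurs arbitrarily close to the classical problem. By (6), it occurs for $q_1=q_2=1$ with ω slightly above $1$. Since $N$ depends on $q_i$ and ω only through $q_i/\omega^2$, it also occurs for $\omega=1$ with $q_1=q_2$ slightly below $1$.

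The thresholds $\omega_0$ and $\mu_n$ are not explicit, so we do not claim that the particular parameter values plotted by Suraj et al. are covered. The exactly classical case $\omega=q_1=q_2=1$ is not decided here.
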